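\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title{Sums of $k$ $k$-th powers from any set\\ slightly denser than the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether, for every $k$, the number of representations of an integer as a sum of $k$ $k$-th powers of primes is unbounded. This is known for $k\le3$. We prove it for all $k$ with the primes replaced by \emph{any} set whose counting function exceeds $\pi(x)\exp(c\sqrt{\log\log x})$, where $c>2\sqrt k$. In particular, for fixed $g$, a $B_k[g]$ subset of the first $N$ $k$-th powers has at most $N/(\log N)^{1-o(1)}$ elements. The previous bounds were $O(N/(\log\log N)^c)$ for $k=4$ and $o(N)$ for $k\ge5$. For $k\ge4$ our threshold, including the constant $2\sqrt k$, is exactly the density that forces the sums to concentrate in a residue class. We also prove unboundedness for every nonzero shift of the primes, for products of $k+2$ primes, and for sums of four fourth powers in which three roots are prime and the fourth is twice a prime. The question for the primes themselves remains open for $k\ge4$.
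\end{abstract}

\section{Introduction}

Fix $k\ge2$. For a set $A$ of positive integers, let $r_A(n)$ be the number of solutions of
\[
 n=a_1^k+\dots+a_k^k,\qquad a_1\le\dots\le a_k,\quad a_i\in A .
\]
If $r_A(n)\le g$ for all $n$, the $k$-th powers of the elements of $A$ are said to form a $B_k[g]$ set. Write $[N]=\{1,\dots,N\}$.

\subsection*{Previous results}

Erd\H{o}s \cite{Er36} proved that $r_A$ is unbounded when $A$ consists of all positive integers. He asked whether the same holds for the primes (Erd\H{o}s Problem 979), and settled $k=2$ in \cite{Er37}. Wang and Zhang \cite{WZ} gave a proof for $k=3$. For $k=4$ they obtained two representations infinitely often, and showed that their cubic argument fails.

The underlying question is how dense a set must be to force $r_A$ to be unbounded. Suppose $A\subseteq[N]$ and $r_A(n)\le g$ for all $n$. Erd\H{o}s and Szemer\'edi \cite{ES} proved in 1973 that $|A|=o(N)$ for fixed $k$ and $g$. Croot, Mao, Pohoata, Sheffer and Yip \cite[Theorems 1.6--1.8]{CMPSY} recently proved that, for some $c>0$,
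\[
 |A|\ll
 \begin{cases}
 g^{1/4}N\exp(-c\log N/\log\log N),&k=2,\\
 g^{1/9}N\exp(-c\sqrt{\log N}/\log\log N),&k=3,\\
 g^{1/16}N/(\log\log N)^{c},&k=4.
 \end{cases}
\]
They note that their method does not give bounds for general exponents. For $k\ge5$ we know of no bound better than $o(N)$. Thus for $k\le3$ the known bounds go below the density of the primes, while for $k\ge4$ they do not save any power of $\log N$.

\subsection*{New results}

We save $(\log N)^{1-o(1)}$ for every exponent.

\begin{theorem}\label{thm:main}
Let $k\ge3$, $N\ge16$ and $g\ge1$. If $A\subseteq[N]$ and $r_A(n)\le g$ for all $n$, then
\[
 |A|\ll_k\frac{N}{\log N}\,(\log\log N)^{k+2}
 \exp\Bigl(2\sqrt{k\log\log N+\log g}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge3$, let $A$ be a set of positive integers, and put $A(x)=|A\cap[1,x]|$.
\begin{enumerate}
\item[(a)] If $c>2\sqrt k$ and $A(x)\ge\pi(x)\exp(c\sqrt{\log\log x})$ for arbitrarily large $x$, then $r_A$ is unbounded.
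\item[(b)] If $0<\eps\le1$ and $A(x)\gg x/(\log x)^{1-\eps}$ for arbitrarily large $x$, then for infinitely many $n$,
\[
 r_A(n)\ge\exp\bigl((\eps^2/4-o(1))(\log\log n)^2\bigr).
\]
\end{enumerate}
\end{corollary}

For some sets close to the primes, no surplus of this size is needed.

\begin{theorem}\label{thm:near}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] Let $h\ne0$ be an integer and let $A$ be the set of positive integers $p+h$ with $p$ prime. For every $C$, we have $r_A(n)>(\log n)^C$ infinitely often.
\item[(b)] Let $A$ be the set of products of exactly $k+2$ distinct primes. For every $\eps>0$, we have $r_A(n)>(\log n)^{1-\eps}$ infinitely often.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quartic}
For every $m$, infinitely many integers have $m$ representations of the form
\[
 p_1^4+p_2^4+(2p_3)^4
\]
in which the $3m$ numbers $p_i$ are distinct primes. Hence the number of representations as $p_1^4+p_2^4+(2p_3)^4+p_4^4$ with all $p_i$ prime is unbounded.
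\end{theorem}

The arguments of \cite{Er36,CMPSY,WZ}, like ours, find a residue class that contains too many sums. To measure this, define for $A\subseteq[N]$
\[
 \Gamma(A)=\max_{q\le\sqrt N}\ \max_{r\bmod q}\ \frac{q}{N^k}\,
 \#\{(a_1,\dots,a_k)\in A^k:\ a_1^k+\dots+a_k^k\equiv r\pmod q\}.
\]
A class modulo $q$ contains at most $(k+1)N^k/q$ integers in $[1,kN^k]$, so
\begin{equation}\label{eq:pigeon}
 \Gamma(A)\le(k+1)!\,\max_n r_A(n).
\end{equation}
We determine the density that forces $\Gamma(A)$ to be large.

\begin{theorem}\label{thm:sharp}
Fix $k\ge4$ and a real number $\gamma>-k$. As $N\to\infty$, the largest size of a set $A\subseteq[N]$ with $\Gamma(A)\le(\log N)^\gamma$ is
\[
 \frac N{\log N}\exp\Bigl(\bigl(2\sqrt{k+\gamma}+o(1)\bigr)\sqrt{\log\log N}\Bigr).
\]
\end{theorem}

We do not settle Erd\H{o}s's question for the primes when $k\ge4$, and we do not claim that Theorem~\ref{thm:main} is the true order for $B_k[g]$ sets. Theorem~\ref{thm:sharp}, with $\gamma$ just below $0$, shows that counting in residue classes to moduli up to $\sqrt N$ cannot lower the constant $2\sqrt k$ in Corollary~\ref{cor}. The sets constructed in its proof contain all primes in $(N^{3/4},N]$.

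\subsection*{The method}

For $k\ge4$, the solutions of $x_1^k+\dots+x_k^k\equiv0\pmod p$ in units have relative density only $1+O(1/p)$. This is the obstruction found in \cite{WZ}. We use instead the singular solution at the origin, as Erd\H{o}s did in \cite{Er36} for the set of all integers. If $d\mid D$, then
\[
 (D/d)^k\mid b_1^k+\dots+b_k^k
 \quad\Longrightarrow\quad
 D^k\mid(db_1)^k+\dots+(db_k)^k,
\]
so each divisor $d$ contributes to the same class modulo $D^k$.

An arbitrary sparse set may avoid the multiples of given primes, and it may be badly distributed modulo a given $D^k$. We therefore choose $D$ at random, using primes of all sizes from $(\log N)^{10}$ to $N^{o(1)}$. The large sieve and a restriction estimate with constant $1+o(1)$ show that most divisors make their expected contribution. Roughly speaking, each prime factor $p$ of the elements of $A$ then gains a factor $\log N/\log p$. Few integers have a small total gain, and counting them gives Theorem~\ref{thm:main}.

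\section{Notation and quoted results}

Throughout, $k\ge3$ is fixed and $N$ is large. Implied constants may depend on $k$ and on other parameters declared fixed, but never on $A$, $g$ or $T$. The letters $p,\ell$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, $\tau(n)$ is the number of divisors, and $\ee(t)=e^{2\pi it}$. Put
\[
 L=\log\log N,\qquad z=(\log N)^{10},\qquad y=N^{1/L^{k+1}},\qquad
 \cP=\{p:z<p\le y\}.
\]
Define a multiplicative function $w\ge1$ by
\[
 w(a)=\prod_{p\mid a,\ p\in\cP}\frac{\log y}{\log p}.
\]

Let $H=\log(\log y/\log z)=L-(k+2)\log L-\log10$. By Mertens' theorem, for $0\le t\le H$ the sum of $1/p$ over $p\in\cP$ with $\log w(p)\le t$ is $t+O(1)$. In particular,
\begin{equation}\label{eq:mass}
 \sum_{p\in\cP}\frac1p\le L .
\end{equation}
Partial summation also gives, uniformly for $s>0$ and $i\in\{0,1,2\}$,
\begin{equation}\label{eq:mertens}
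 \sum_{p\in\cP}\frac{(\log w(p))^i\,w(p)^{-s}}p
 =\int_0^Ht^ie^{-st}\,dt+O(s^{-i}).
\end{equation}

We use the prime number theorem and the following standard results.

\begin{itemize}
\item \emph{Large sieve} \cite[Theorem 7.13]{IK}. If $B$ is a set of integers in $[1,M]$, then
\begin{equation}\label{eq:LS}
 \sum_{q\le R}\ \sum_{\substack{\chi\bmod q\\ \chi\text{ primitive}}}
 \Bigl|\sum_{b\in B}\chi(b)\Bigr|^2\le(M+R^2)|B|.
\end{equation}
\item \emph{Multiplicative functions} (a consequence of \cite[Theorem 01]{HT}). Uniformly for multiplicative $f$ with $0\le f\le1$,
\begin{equation}\label{eq:HT}
 \sum_{a\le N}f(a)\ll\frac N{\log N}\exp\Bigl(\sum_{p\le N}\frac{f(p)}p\Bigr).
\end{equation}
\item \emph{Primes in progressions} \cite{IK}. Let $(a,q)=1$. The Brun--Titchmarsh inequality states that $\pi(x;q,a)\ll x/(\varphi(q)\log(x/q))$ for $x\ge2q$. The Siegel--Walfisz theorem gives $\pi(x;q,a)\sim x/(\varphi(q)\log x)$ uniformly for $q\le(\log x)^C$, for each fixed $C$.
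\end{itemize}

\section{A local lemma}

Our moduli may have almost $\log N$ prime factors, so we cannot afford to lose a constant factor at each prime. The next lemma avoids that loss. Its proof adapts the Stein--Tomas restriction argument \cite{To}.

\begin{lemma}\label{lem:local}
Let $m$ be squarefree and coprime to $k$, and suppose that
\[
 \eta:=\prod_{p\mid m}(1+2kp^{-1/6})-1\le\frac1{10}.
\]
Put $Q=m^k$. Let $X$ be a random variable with values in $(\Z/Q\Z)^\times$ such that
\[
 V:=\sum_{\substack{\chi\bmod Q\\ \chi\ne\chi_0}}|\E\chi(X)|^2\le\frac1{100}.
\]
If $X_1,\dots,X_k$ are independent copies of $X$, then
\[
 \PP\bigl(X_1^k+\dots+X_k^k\equiv0\pmod Q\bigr)\ge\frac1{2Q}.
\]
\end{lemma}

\begin{proof}
Give $U=(\Z/Q\Z)^\times$ the uniform probability measure and $\Z/Q\Z$ the counting measure. For $f:U\to\mathbb C$ define
\[
 Sf(c)=\frac1{\varphi(Q)}\sum_{x\in U}f(x)\,\ee(cx^k/Q)\qquad(c\in\Z/Q\Z).
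\]
Let $G=S1$. Then $SS^*$ is convolution with $G$.

If $c/Q=u/q$ in lowest terms, then
\[
 G(c)=\frac1{\varphi(q)}\sum_{x\in(\Z/q\Z)^\times}\ee(ux^k/q).
\]
If $p^2\mid q$, replacing $x$ by $x+tq/p$ multiplies the summand by $\ee(ukx^{k-1}t/p)$. Averaging over $t\bmod p$ gives $G(c)=0$. If $q=p$, the sum over $x$ is a sum of at most $k$ Gauss sums, each of absolute value at most $\sqrt p$. Hence $|G(c)|\le2kp^{-1/2}$.

We can therefore write $G=\sum_{q\mid m}G_q$, where $G_q$ is the restriction of $G$ to those $c$ for which $c/Q$ has denominator $q$. Here $G_1=\mathbf 1_{\{0\}}$. By the Chinese remainder theorem, and since $G_q$ is supported on at most $q$ points,
\begin{equation}\label{eq:Gq}
 \|G_q\|_\infty\le(2k)^{\omega(q)}q^{-1/2},\qquad
 \|G_q\|_3\le(2k)^{\omega(q)}q^{-1/6}.
\end{equation}
Let $\nu_p(t)\le k$ be the number of units $x\bmod p$ with $x^k\equiv t$. Then
\[
 \sum_cG_q(c)\,\ee(-ct/Q)
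 =\frac1{\varphi(q)}\sum_{u,x\in(\Z/q\Z)^\times}\ee\bigl(u(x^k-t)/q\bigr)
 =\prod_{p\mid q}\Bigl(\frac{p\,\nu_p(t)}{p-1}-1\Bigr),
\]
which has absolute value at most $(2k)^{\omega(q)}$.

So convolution with $G_q$ has norm at most $(2k)^{\omega(q)}$ from $\ell^2$ to $\ell^2$. By \eqref{eq:Gq}, its norm from $\ell^1$ to $\ell^\infty$ is at most $(2k)^{\omega(q)}q^{-1/2}$. By the Riesz--Thorin theorem, its norm from $\ell^{3/2}$ to $\ell^3$ is at most $(2k)^{\omega(q)}q^{-1/6}$. Summing over $q\mid m$, and using \eqref{eq:Gq} again, we get
\[
 \|S\|_{L^2\to\ell^3}^2=\|SS^*\|_{\ell^{3/2}\to\ell^3}\le1+\eta,
 \qquad
 \|G-\mathbf 1_{\{0\}}\|_3\le\eta .
\]

Now take $f(x)=\varphi(Q)\PP(X=x)$, and put $F(c)=Sf(c)=\E\,\ee(cX^k/Q)$. Parseval's identity on $U$ gives $\|f-1\|_2^2=V$. Therefore
\[
 \|F-\mathbf 1_{\{0\}}\|_3\le\|G-\mathbf 1_{\{0\}}\|_3+\|S(f-1)\|_3
 \le\eta+\sqrt{(1+\eta)V}\le\tfrac12 .
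\]
Since $F(0)=1$, $|F|\le1$ and $k\ge3$,
\[
 Q\,\PP(X_1^k+\dots+X_k^k\equiv0)=\sum_cF(c)^k
 \ge1-\sum_{c\ne0}|F(c)|^3\ge\tfrac78 .\qedhere
\]
\end{proof}

\section{The random modulus}

\begin{proposition}\label{prop:key}
For every $A\subseteq[N]$ and every $T\ge1$,
\[
 \#\{a\in A:\ w(a)\ge T\}\ll N\Bigl(\frac{\Gamma(A)}T\Bigr)^{1/k}+\frac N{(\log N)^2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: decomposing $A$.}
Discard the elements divisible by $p^2$ for some $p\in\cP$. There are $O(N/z)$ of them. Discard also those with $\omega(a)>L^2$. There are at most
\[
 2^{-L^2}\sum_{a\le N}\tau(a)\ll\frac N{(\log N)^2}
\]
of these.

Each remaining element is uniquely $a=db$, where $d$ is a squarefree product of primes in $\cP$ and $b$ has no prime factor in $\cP$. We have $w(a)=w(d)$. Also $d\le y^{L^2}$, so $d^k\le N^{1/4}$. Let $B_d\subseteq[1,N/d]$ be the set of $b$ that occur with a given $d$, and put
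\[
 \delta_d=\frac{d\,|B_d|}N .
\]
Call $d$ \emph{heavy} if $\delta_d\ge(\log N)^{-3}$. By \eqref{eq:mass}, the other $d$ account for at most
\[
 \frac N{(\log N)^3}\prod_{p\in\cP}\Bigl(1+\frac1p\Bigr)\le\frac N{(\log N)^2}
\]
elements. It remains to prove that
\begin{equation}\label{eq:goal}
 \sum_{\substack{d\text{ heavy}\\ w(d)\ge T}}\frac{\delta_d}d
 \ll\Bigl(\frac{\Gamma(A)}T\Bigr)^{1/k}.
\end{equation}

\emph{Step 2: choosing the modulus.}
Select each $p\in\cP$ independently with probability
\[
 \theta_p=\frac{L^{k-1}w(p)}p=\frac{\log N}{L^2\,p\log p}\le(\log N)^{-9},
\]
and let $D$ be the product of the selected primes. For a heavy $d$ and a squarefree product $m$ of primes in $\cP$, put
\[
 V_d(m)=\sum_{\substack{\chi\bmod m^k\\ \chi\ne\chi_0}}
 \Bigl|\frac1{|B_d|}\sum_{b\in B_d}\chi(b)\Bigr|^2 .
\]
Say that a heavy $d$ is \emph{good for $D$} if $d\mid D$ and $m=D/d$ satisfies
\[
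 m^k\le N^{1/4}\qquad\text{and}\qquad V_d(m)\le\tfrac1{100}.
\]
We claim that, for every heavy $d$,
\begin{equation}\label{eq:good}
 \PP(d\text{ is good for }D)\ge\frac12\,\PP(d\mid D)
 =\frac{L^{(k-1)\omega(d)}w(d)}{2d}.
\end{equation}

Condition on $d\mid D$. Each $p\in\cP$ not dividing $d$ then divides $m=D/d$ with probability $\theta_p$, and no other prime divides $m$. By \eqref{eq:mass},
\[
 \E\log m\le\sum_{p\in\cP}\theta_p\log p\le\frac{\log N}L .
\]
So $m^k>N^{1/4}$ with probability at most $4k/L$.

The elements of $B_d$ are coprime to $m$. Each character in $V_d(m)$ may therefore be replaced by the primitive character that induces it, whose conductor $q>1$ divides $m^k$. A given $q>1$ divides $m^k$ with probability at most $(\log N)^{-9}$. Apply \eqref{eq:LS} with $R=N^{1/4}$ and $M=N/d\ge R^2$:
\[
 \E\bigl[V_d(m)\mathbf 1_{m^k\le N^{1/4}}\bigr]
 \le\frac1{(\log N)^9}\cdot\frac{2N/d}{|B_d|}
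 =\frac2{\delta_d(\log N)^9}\le\frac2{(\log N)^6}.
\]
By Markov's inequality, the conditional probability that $d$ is not good is at most $4k/L+200(\log N)^{-6}\le1/2$. This proves \eqref{eq:good}.

\emph{Step 3: counting sums divisible by $D^k$.}
Fix an outcome $D$. Let $d$ be good for $D$ and put $m=D/d$. Then $D^k\le\sqrt N$. The integer $m$ has at most $\log N$ prime factors, all larger than $z$, so
\[
 \sum_{p\mid m}p^{-1/6}\le(\log N)^{-2/3}.
\]
Thus Lemma~\ref{lem:local} applies to a uniformly random element of $B_d$. It gives at least
\[
 \frac{|B_d|^k}{2m^k}=\frac{\delta_d^k}2\cdot\frac{N^k}{D^k}
\]
tuples in $B_d^k$ with $m^k\mid b_1^k+\dots+b_k^k$. Multiplying them by $d$ gives tuples in $A^k$ whose sum of $k$-th powers is divisible by $D^k$. Different $d$ give different tuples, since $a$ determines $d$. Hence for every outcome $D$,
\[
 \Gamma(A)\ge\frac12\sum_{d\text{ good for }D}\delta_d^k .
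\]
(This is trivial if no $d$ is good.) Taking expectations and using \eqref{eq:good},
\begin{equation}\label{eq:moment}
 \sum_{d\text{ heavy}}\frac{L^{(k-1)\omega(d)}w(d)\,\delta_d^k}d\le4\,\Gamma(A).
\end{equation}

\emph{Step 4: conclusion.}
By H\"older's inequality,
\[
 \sum_{\substack{d\text{ heavy}\\ w(d)\ge T}}\frac{\delta_d}d
 \le\Biggl(\sum_{\substack{d\text{ heavy}\\ w(d)\ge T}}
 \frac{L^{(k-1)\omega(d)}\delta_d^k}d\Biggr)^{1/k}
 \Biggl(\sum_{d\text{ heavy}}\frac1{L^{\omega(d)}d}\Biggr)^{1-1/k}.
\]
The first sum on the right is at most $4\Gamma(A)/T$ by \eqref{eq:moment}. The second is at most $\prod_{p\in\cP}(1+1/(Lp))\le e$ by \eqref{eq:mass}. This proves \eqref{eq:goal}.
\end{proof}

\section{Dense sets, shifted primes and almost primes}

\begin{lemma}\label{lem:small}
Uniformly for $T>1$,
\[
 \#\{a\le N:\ w(a)<T\}\ll\frac N{\log N}\,L^{k+2}\exp\bigl(2\sqrt{\log T}\bigr).
\]
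\end{lemma}

\begin{proof}
We use Rankin's trick. For $s>0$ the count is at most $T^s\sum_{a\le N}w(a)^{-s}$. By Mertens' theorem and \eqref{eq:mertens},
\[
 \sum_{p\le N}\frac{w(p)^{-s}}p
 \le\sum_{p\le z}\frac1p+\sum_{y<p\le N}\frac1p+\frac1s+O(1)
 =(k+2)\log L+\frac1s+O(1).
\]
Apply \eqref{eq:HT} with $f=w^{-s}$, and take $s=(\log T)^{-1/2}$.
\end{proof}

Together, Proposition~\ref{prop:key} and Lemma~\ref{lem:small} show that for all $A\subseteq[N]$ and $T>1$,
\begin{equation}\label{eq:master}
 |A|\ll N\Bigl(\frac{\Gamma(A)}T\Bigr)^{1/k}
 +\frac N{\log N}\,L^{k+2}\exp\bigl(2\sqrt{\log T}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $N$ is large. By \eqref{eq:pigeon}, $\Gamma(A)\ll g$. Take $T=g(\log N)^k$ in \eqref{eq:master}. The first term is then $O(N/\log N)$, and the second is the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
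Apply Theorem~\ref{thm:main} to $A\cap[N]$, with $N=\lfloor x\rfloor$ and $g=\max_nr_{A\cap[N]}(n)$. In case (a) we get
\[
 2\sqrt{kL+\log g}\ge c\sqrt L-O(\log L),
\]
so $g\to\infty$. In case (b) the right side is replaced by $\eps L-O(\log L)$, so $\log g\ge(\eps^2/4-o(1))L^2$. The maximum is attained at some $n\le kN^k$, for which $\log\log n\le L+O(1)$. These $n$ tend to infinity because $g$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Fix $j\ge k+1$, and let $\mathcal E$ be the set of products of $j$ distinct primes in $(z,z^2]$. By Mertens' theorem,
\[
 \sum_{d\in\mathcal E}\frac1d\longrightarrow\frac{(\log2)^j}{j!}.
\]
Every multiple $a$ of an element of $\mathcal E$ has
\[
 w(a)\ge T:=\Bigl(\frac{\log y}{2\log z}\Bigr)^j=(\log N)^{j-o(1)}.
\]
Suppose that $A\cap[N]$ contains at least $N(\log N)^{-1-o(1)}$ such multiples. Then Proposition~\ref{prop:key} and \eqref{eq:pigeon} give an $n\le kN^k$ with
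\begin{equation}\label{eq:jk}
 r_A(n)\ge(\log N)^{j-k-o(1)}.
\end{equation}
We verify the supposition in each case.

(a) Each $d\in\mathcal E$ is at most $(\log N)^{20j}$ and, for large $N$, coprime to $h$. By Siegel--Walfisz, there are $\gg N/\log N$ pairs $(d,a)$ with $d\in\mathcal E$, $a\in A\cap[N]$ and $d\mid a$. The number of pairs with $\omega(a)>L^2$ is at most
\[
 2^{-L^2}\sum_{a\le N}\tau(a)^2=o(N/\log N).
\]
Any other $a$ lies in at most $L^{2j}$ pairs. So there are $\gg N/(L^{2j}\log N)$ suitable multiples, and \eqref{eq:jk} holds. As $j$ is arbitrary, (a) follows.

(b) Take $j=k+1$. The integers $dp$ with $d\in\mathcal E$ and $\sqrt N<p\le N/d$ are distinct elements of $A$. By the prime number theorem there are $\gg N/\log N$ of them. So \eqref{eq:jk} holds and gives (b).
\end{proof}

\section{The exact threshold: proof of Theorem~\ref{thm:sharp}}

The upper bound is \eqref{eq:master} with $T=(\log N)^{k+\gamma}$.

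For the lower bound, fix $0<\kappa<k+\gamma$ and put $T=(\log N)^\kappa$. Let $\cD$ be the set of squarefree products $d$ of primes in $\cP$ with
\[
 w(d)\le T,\qquad\omega(d)\le L^{2/3}.
\]
This set contains $1$ and is closed under taking divisors. Its elements are at most $N^{o(1)}$. Put
\[
 A=\{dp:\ d\in\cD,\ N^{3/4}<p\le N/d\},\qquad
 \sigma=\sum_{d\in\cD}\frac1d .
\]
By the prime number theorem, $|A|\sim\sigma N/\log N$. We shall prove that
\begin{equation}\label{eq:two}
 \sigma=\exp\bigl((2+o(1))\sqrt{\kappa L}\bigr),\qquad
 \Gamma(A)\le(\log N)^{\kappa-k+o(1)}.
\end{equation}
The theorem then follows on letting $\kappa$ tend to $k+\gamma$.

\paragraph{The size of $\sigma$.}
For $s>0$ let $Z_s=\prod_{p\in\cP}(1+w(p)^{-s}/p)$. By \eqref{eq:mertens}, $\sigma\le T^sZ_s\ll T^se^{1/s}$. Taking $s=(\log T)^{-1/2}$ gives the upper bound.

For the lower bound, fix $0<\eps<1$ and define $s>0$ by $\log T=(1+\eps)s^{-2}$. Then $s\asymp L^{-1/2}$ and $sH\to\infty$. So the sums in \eqref{eq:mertens} equal $(i!+o(1))s^{-i-1}$.

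Choose a random squarefree product $d$ of primes in $\cP$, giving each $d$ probability $w(d)^{-s}/(dZ_s)$. The events $p\mid d$ are independent and have probability $(1+O(1/z))w(p)^{-s}/p$. Hence
\[
 \log Z_s\sim s^{-1},\qquad\E\,\omega(d)\sim s^{-1},\qquad
 \E\log w(d)\sim s^{-2},\qquad\operatorname{Var}\log w(d)\ll s^{-3}.
\]
By the inequalities of Markov and Chebyshev, with probability $1-o(1)$ we have both $\omega(d)\le L^{2/3}$ and $|\log w(d)-s^{-2}|\le\eps s^{-2}$. Such $d$ lie in $\cD$, so
\[
 \sigma=Z_s\,\E\bigl[w(d)^s\mathbf 1_{d\in\cD}\bigr]
 \ge\exp\bigl((2-\eps-o(1))/s\bigr).
\]
Letting $\eps\to0$ proves the first part of \eqref{eq:two}.

\paragraph{The set $A$ in residue classes.}
Let $q\le\sqrt N$, let $x$ be an integer, and put $f=(x,q)$. Suppose $dp\in A$ and $dp\equiv x\pmod q$. Since $p>q$, we have $f=(d,q)$. So $f\in\cD$, and $d=fd'$ with $d'\in\cD$. Given $d'$, the congruence $d'p\equiv x/f\pmod{q/f}$ confines $p$ to at most one reduced class. Brun--Titchmarsh and the bound $\varphi(q/f)\gg q/(fL)$ give
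\begin{equation}\label{eq:class}
 \#\{a\in A:\ a\equiv x\pmod q\}
 \ll\frac{L\sigma N}{q\log N}\,\mathbf 1_{(x,q)\in\cD}.
\end{equation}

\paragraph{Solutions modulo $q$.}
We claim that there is $C=C(k)$ such that, for every $r$ and every squarefree $f\mid q$,
\begin{equation}\label{eq:sols}
 \#\Bigl\{\mathbf x\in(\Z/q\Z)^k:\ \sum_ix_i^k\equiv r,\ (x_1,\dots,x_k,q)=f\Bigr\}
 \le q^{k-1}\prod_{\ell\mid q}\Bigl(1+\frac C\ell\Bigr).
\end{equation}
By the Chinese remainder theorem it suffices to treat $q=\ell^v$. We must show that the vectors counted form a proportion at most $\ell^{-v}(1+C/\ell)$ of all vectors.

Suppose first that $f=1$. If $\ell\nmid k$, Gauss sums bound the number of solutions modulo $\ell$ by $\ell^{k-1}+k^k\ell^{k/2}$, and $k/2\le k-2$ because $k\ge4$. By Hensel's lemma each nonzero solution has $\ell^{(v-1)(k-1)}$ lifts, which gives the claim. If $\ell\mid k$, some coordinate is a unit, and it has at most $2k$ possible values once the others are fixed. So there are at most $2k^2\ell^{v(k-1)}$ solutions, which suffices since $\ell\le k$.

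Suppose next that $f=\ell$. If $v\le k$, the proportion is at most $\ell^{-k}\le\ell^{-v}$. If $v>k$, write $\mathbf x=\ell\mathbf x'$. Then $\mathbf x'$ has a unit coordinate, and its sum of $k$-th powers is prescribed modulo $\ell^{v-k}$. By the case $f=1$, the proportion is at most $\ell^{-k}\ell^{-(v-k)}(1+C/\ell)$. This proves \eqref{eq:sols}. The product in \eqref{eq:sols} is at most $(q/\varphi(q))^C\ll L^C$.

\paragraph{The bound for $\Gamma(A)$.}
We have
\[
 \sum_{p\mid q,\ p\in\cP}\frac1{w(p)}\le\frac{\log q}{\log y}\le L^{k+1}.
\]
It follows that
\begin{equation}\label{eq:divs}
 \#\{f\in\cD:\ f\mid q\}\le T\sum_{f\in\cD,\ f\mid q}\frac1{w(f)}
 \le T(1+L^{k+1})^{L^{2/3}}=(\log N)^{\kappa+o(1)}.
\end{equation}
Every tuple in $A^k$ has $(a_1,\dots,a_k,q)\in\cD$. So by \eqref{eq:class}, \eqref{eq:sols} and \eqref{eq:divs}, the number of tuples with $\sum a_i^k\equiv r\pmod q$ is
\[
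 \ll\Bigl(\frac{L\sigma N}{q\log N}\Bigr)^kq^{k-1}L^C(\log N)^{\kappa+o(1)}
 =\frac{N^k}q(\log N)^{\kappa-k+o(1)},
\]
uniformly in $q$ and $r$. This proves the second part of \eqref{eq:two}.\qed

\section{Fourth powers: proof of Theorem~\ref{thm:quartic}}

Following Wang and Zhang \cite{WZ}, we apply the Green--Tao--Ziegler theorem to linear forms arising from a quartic identity. We need the following case of \cite[Corollary 1.9]{GT}, which is unconditional by \cite{GT2,GTZ}.

\begin{quote}
\emph{Let $\psi_1,\dots,\psi_t$ be nonzero, pairwise nonproportional linear forms in two variables with integer coefficients. Suppose that they are all positive on a nonempty open convex cone, and that for each prime $\ell$ there is an integer point at which none is divisible by $\ell$. Then they are simultaneously prime at infinitely many integer points of the cone.}
\end{quote}

Let $\rho=i\sqrt3$. For $\zeta=u+v\rho$ with $u,v$ real, put $\lambda_0(\zeta)=v$ and $\lambda_\pm(\zeta)=v\pm u$. Then
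\begin{equation}\label{eq:identity}
 \lambda_-(\zeta)^4+\lambda_+(\zeta)^4+(2\lambda_0(\zeta))^4=2(u^2+3v^2)^2=2|\zeta|^4 .
\end{equation}
This is the classical identity $x^4+y^4+(x+y)^4=2(x^2+xy+y^2)^2$, used in Waring's problem by Kawada and Wooley \cite{KW}. The kernels of the three forms are spanned by $1$ and $1\pm\rho$, which have arguments $0$ and $\pm\pi/3$. All three forms are positive when $\pi/3<\arg\zeta<2\pi/3$.

Let $W$ be the product of the primes up to $3m$, so that $6\mid W$. Choose positive integers $t_1<\dots<t_m$ successively, writing $\alpha_j=t_j+W\rho$ and $n_j=|\alpha_j|^2=t_j^2+3W^2$, such that
\[
 t_j\equiv1\pmod W,\qquad n_1\cdots n_{j-1}\mid t_j,\qquad
 0<\arg\alpha_j<\frac1{100m}.
\]
This is possible because each $n_j\equiv1\pmod W$. For $i<j$ we have $n_j\equiv3W^2\pmod{n_i}$, so the $n_j$ are pairwise coprime. Put
\[
 \beta_j=\overline{\alpha_j}\prod_{i\ne j}\alpha_i\in\Z[\rho]\qquad(1\le j\le m).
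\]
The $\beta_j$ have equal absolute values. Their arguments are distinct and lie in $(-1/100,1/100)$.

Consider the $3m$ integer linear forms
\[
 \zeta\longmapsto\lambda(\beta_j\zeta),\qquad
 \lambda\in\{\lambda_0,\lambda_+,\lambda_-\},\quad1\le j\le m.
\]
Their kernels are distinct lines, so they are pairwise nonproportional. They are all positive near the ray through $\rho$. Choose a narrow open cone there on which their values are also pairwise distinct.

It remains to check the local condition. If $\ell\mid W$, then every $\beta_j\equiv1\pmod\ell$, so all the forms are $1$ modulo $\ell$ at $\zeta=\rho$.

If $\ell\nmid W$, work in the ring $R=\Z[\rho]/\ell\Z[\rho]$. Each factor of $\beta_j$ is nonzero in $R$. At most one is a nonunit, because the norms are pairwise coprime. So $\beta_j\ne0$ in $R$. Suppose some $\lambda$ vanished on the nonzero ideal $\beta_jR$. That ideal would equal the one-dimensional kernel of $\lambda$, and so would contain one of the units $1$, $1+\rho$, $1-\rho$. This is impossible for a proper ideal. Hence each form vanishes on exactly one of the $\ell+1$ lines through the origin in $R$. Since $\ell>3m$, some point lies on none of the $3m$ kernels.

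The quoted theorem now gives infinitely many $\zeta\in\Z[\rho]$ at which the $3m$ forms take distinct prime values. By \eqref{eq:identity}, each $\beta_j\zeta$ gives a representation of the same integer $2|\beta_1|^4|\zeta|^4$. These integers are unbounded, which proves the first assertion. Adding the fourth power of any prime gives the second.\qed

\begin{thebibliography}{99}

\bibitem{CMPSY} E. Croot, J. Mao, C. Pohoata, A. Sheffer and C. H. Yip, \emph{A combinatorial large sieve for Sidon sets, distances, and norm forms}, arXiv:2606.17487 (2026).

\bibitem{Er36} P. Erd\H{o}s, \emph{On the representation of an integer as the sum of $k$ $k$-th powers}, J. London Math. Soc. 11 (1936), 133--136.

\bibitem{Er37} P. Erd\H{o}s, \emph{On the sum and difference of squares of primes}, J. London Math. Soc. 12 (1937), 133--136; II, ibid., 168--171.

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, \emph{On the number of solutions of $m=\sum_{i=1}^kx_i^k$}, in: Analytic Number Theory, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973, 83--90.

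\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{GT2} B. Green and T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. 175 (2012), 541--566.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012), 1231--1372.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Math. 90, Cambridge Univ. Press, 1988.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KW} K. Kawada and T. D. Wooley, \emph{Sums of fourth powers and related topics}, J. Reine Angew. Math. 512 (1999), 173--223.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{WZ} Y. Wang and X. Zhang, \emph{Many representations as sums of three prime cubes}, arXiv:2608.19262 (2026).

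\end{thebibliography}
\end{document}
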